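\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
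\newcommand{\bw}{\mathbf{w}}
\newcommand{\bphi}{\boldsymbol{\phi}}

\title{Coupled and uncoupled sign-changing spikes\\ of competitive elliptic systems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for solutions with prescribed positive and nonradial sign-changing components to the competitive system
\[
-\eps^2\Delta u_i+u_i=\mu_i|u_i|^{p-2}u_i+\sum_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\qquad i=1,\ldots,\ell,
\]
where $\mu_i>0$, $\lambda_{ij}=\lambda_{ji}<0$, $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=p\in(2,2^*)$.

For every $N\geq2$ we find infinitely many such solutions in $\rn$, and we obtain solutions of this kind as limit profiles, as $\eps\to0$, of solutions to the Dirichlet problem in a ball. Clapp and Soares proved existence for $N=4$ and $N\geq 6$. We also find solutions whose components decouple in the limit. These were known in the ball for $N\geq5$, and we obtain them in every smooth bounded domain of every dimension $N\geq 2$. The results include the cubic system in dimensions $2$ and $3$, with repulsion of any strength.
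\end{abstract}

\section{Introduction}

This paper concerns the singularly perturbed system
\begin{equation}\label{Se}\tag{$\mathscr S_{\eps,\Omega}$}
\begin{cases}
-\eps^2\Delta u_i+u_i=\mu_i|u_i|^{p-2}u_i+\sum\limits_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\\
u_i\in H^1_0(\Omega),\quad u_i\neq0,\qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Throughout, $\Omega$ is a smooth bounded domain in $\rn$ with $N\geq2$, and the data satisfy
\[
\mu_i>0,\qquad\lambda_{ij}=\lambda_{ji}<0,\qquad\alpha_{ij}=\beta_{ji}>1,\qquad\alpha_{ij}+\beta_{ij}=p\in(2,2^*),
\]
where $2^*=2N/(N-2)$ for $N\geq3$ and $2^*=\infty$ for $N=2$. The cubic case $\alpha_{ij}=\beta_{ij}=2$, with $N=2,3$, describes mixtures of Bose--Einstein condensates whose species repel one another.

Two limit problems appear as $\eps\to0$. If the components separate on the scale $\eps$, each of them is modeled on a solution to
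\begin{equation}\label{Pi}\tag{$\mathscr P_i$}
-\Delta u+u=\mu_i|u|^{p-2}u,\qquad u\in H^1(\rn),\quad u\neq0.
\end{equation}
Lin and Wei \cite{LW} showed that least energy solutions of the cubic system behave in this way. If the components stay together, they are modeled on a solution to
\begin{equation}\label{Sinf}\tag{$\mathscr S_{\infty,\ell}$}
\begin{cases}
-\Delta u_i+u_i=\mu_i|u_i|^{p-2}u_i+\sum\limits_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\\
u_i\in H^1(\rn),\quad u_i\neq0,\qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Radial solutions to \eqref{Sinf}, with positive or sign-changing components, can be found in \cite{Si,SW,CLZ}.

Clapp and Soares \cite[Theorems 1.1--1.3]{CS1} obtained solutions with $m$ positive and $\ell-m$ \emph{nonradial} sign-changing components. For $N=4$ and $N\geq6$ they solved \eqref{Sinf}, and they found solutions in the unit ball with a coupled limit profile. For $N\geq5$ they found solutions in the unit ball with an uncoupled limit profile. In \cite{CS2} they allowed mixed couplings, with the same restrictions on $N$ whenever competition is present. These restrictions come from the method, which is minimization under sign-reversing symmetries. They exclude the cubic system, because $2^*\leq4$ when $N\geq4$.

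For the single equation \eqref{Pi}, Musso, Pacard and Wei \cite{MPW} constructed nonradial sign-changing solutions in all dimensions $N\geq 2$, and Ao, Musso and Wei \cite{AMW} proved that they are nondegenerate. Recently, Esposito, Figueroa, Pistoia and Vaira \cite{EFPV} used the configuration of \cite{MPW} to build positive nonradial solutions to some systems of two equations with a large coupling constant. Their hypotheses leave out the variational exponents considered here.

We remove the restrictions on the dimension from all three theorems of \cite{CS1}, and the symmetry of the domain from the third one. A function will be called \emph{nonradial} if it is not radial about any point, and \emph{positive} if it is nonnegative and nontrivial. The latter is the property obtained in \cite{CS1}. It implies $u_i>0$ if $\beta_{ij}\geq2$ for all $j\neq i$, by the strong maximum principle, while smaller exponents may produce dead cores, cf.\ \cite{GZ}. Let
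\[
G:=D_8\times O(N-2)
\]
act on $\rn\equiv\mathbb C\times\R^{N-2}$, where $D_8$ is the symmetry group of the octagon with vertices $\mathrm e^{\mathrm i\pi k/4}$, $k=0,\ldots,7$.

\begin{theorem}\label{thm:main1}
Let $N\geq2$ and $0\leq m<\ell$. The system \eqref{Sinf} has a sequence of $G$-invariant solutions $\bw=(w_1,\ldots,w_\ell)$, unbounded in $H^1(\rn)^\ell$, such that $w_1,\ldots,w_m$ are positive, $w_{m+1},\ldots,w_\ell$ change sign, and all components are nonradial.
\end{theorem}

The next two results describe the two types of asymptotic behavior. We write
\[
\|u\|_\eps^2:=\eps^{-N}\int_{\rn}\big(\eps^2|\nabla u|^2+u^2\big),\qquad\|u\|:=\|u\|_1 .
\]

\begin{theorem}\label{thm:main2}
Let $N\geq2$, $0\leq m<\ell$ and $\bar c>0$. Assume that $\Omega$ is $G$-invariant and contains the origin; for instance, $\Omega=B_1(0)$. For all small $\eps$ the system \eqref{Se} has a solution $\widehat\bu_\eps$ whose components are nonradial, positive for $i\leq m$ and sign-changing for $i>m$, with the following limit profile:

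Every sequence $\eps_k\to0$ has a subsequence along which
\[
\|\widehat u_{i\eps_k}-w_i(\eps_k^{-1}\,\cdot\,)\|_{\eps_k}\to0,\qquad i=1,\ldots,\ell,
\]
where $\bw$ is a solution to \eqref{Sinf} with the properties stated in Theorem \ref{thm:main1} and $\sum_i\|w_i\|^2\geq\bar c$.
\end{theorem}

\begin{theorem}\label{thm:main3}
Let $N\geq2$, $0\leq m\leq\ell$, and let $\Omega$ be any smooth bounded domain. For all small $\eps$ the system \eqref{Se} has a solution $\bu_\eps$ whose components are positive for $i\leq m$, and nonradial and sign-changing for $i>m$, with the following limit profile:

There are solutions $v_i$ to \eqref{Pi}, points $\xi_{i\eps}\in\Omega$ and matrices $g_{i\eps}\in O(N)$ such that, as $\eps\to0$,
\[
\eps^{-1}\dist(\xi_{i\eps},\partial\Omega)\to\infty,\qquad
\eps^{-1}|\xi_{i\eps}-\xi_{j\eps}|\to\infty\ \ (i\neq j),\qquad
\big\|u_{i\eps}-v_i\big(\eps^{-1}g_{i\eps}(\,\cdot\,-\xi_{i\eps})\big)\big\|_\eps\to0 .
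\]
The function $v_i$ is positive and radial for $i\leq m$, and it is nonradial and changes sign for $i>m$.
\end{theorem}

As far as we know, existence for general coefficients in Theorems \ref{thm:main1} and \ref{thm:main2} was open for $N=2,3,5$. The multiplicity statement adds information in the other dimensions too, since \cite[Theorem 3.5]{CS1} gives infinitely many solutions without controlling the sign of the first $m$ components. For $m=\ell$, radial solutions with a coupled profile exist for all $N\geq2$ by \cite[Theorem 4.3]{CS1}. Theorem \ref{thm:main3} is a special case of Theorem \ref{thm:profiles}, in which the profiles are arbitrary nondegenerate solutions. The use of nondegeneracy for problems in bounded domains was suggested in \cite{AMW}. In contrast with \cite{CS1}, we claim no least energy property. We do not know whether Theorem \ref{thm:main2} holds without symmetry.

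The idea behind Theorem \ref{thm:main1} is to let a sign-changing component confine the positive ones. Each sign-changing component is close to a solution of the single equation whose peaks form a wheel: two concentric octagons joined by spokes. This is a variant of the configuration in \cite{MPW}, and the mechanism that balances it is due to those authors; see also \cite{AMPW}. We put many peaks on the inner octagon so that several wheels can be nested. The peaks of the positive components are placed between the two octagons of the outermost wheel, where the repulsion prevents their escape. The coupling term need not be of class $C^2$, and we never linearize it or compute its asymptotics. Instead, we combine its sign with a deformation argument based on the retraction principle of Wa\.zewski \cite{Co}.

Section \ref{sec:setting} contains the variational setting and the deformation argument. The wheels are constructed in Section \ref{sec:single}. Theorem \ref{thm:main1} is proved in Section \ref{sec:limit}, and Theorems \ref{thm:main2} and \ref{thm:main3} in Section \ref{sec:profiles}.

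\section{Saddle points with positive and sign-changing components}\label{sec:setting}

We denote by $\ip{\cdot}{\cdot}$ the scalar product of $H^1(\rn)$ and by $|\cdot|_s$ the norm of $L^s(\rn)$. Functions in $H^1_0(\Theta)$ are extended by zero. Set $f(s):=|s|^{p-2}s$ and $\theta:=\min\{1,p-2\}$. The solutions to
\begin{equation}\label{eq:scalar}
-\Delta u+u=f(u),\qquad u\in H^1(\rn),
\end{equation}
are the critical points of $J(u):=\frac12\|u\|^2-\frac1p|u|_p^p$. Let $\cL_w:=I-(-\Delta+1)^{-1}f'(w)$ be the self-adjoint operator on $H^1(\rn)$ that represents $J''(w)$. If $w$ is bounded, the H\"older and Sobolev inequalities give
\begin{equation}\label{eq:holder}
\|\cL_{w+\phi}-\cL_{w+\psi}\|\leq C\|\phi-\psi\|^\theta\qquad\text{for }\|\phi\|,\|\psi\|\leq1,
\end{equation}
where $C$ depends on $w$ only through a bound for $|w|_\infty$. All Taylor expansions of $J$ below rely on \eqref{eq:holder}.

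Replace $u_i$ by $\mu_i^{1/(p-2)}u_i(\eps\,\cdot\,)$. Then the solutions to \eqref{Se} and \eqref{Sinf} become the critical points with nontrivial components of
\[
\cJ(\bu):=\sum_{i=1}^\ell\nu_iJ(u_i)+\cP(\bu),\qquad
\cP(\bu):=\sum_{i<j}\widehat\lambda_{ij}\int_{\rn}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}},
\]
on $H^1_0(\Theta)^\ell$, with $\Theta=\Omega_\eps:=\eps^{-1}\Omega$ and $\Theta=\rn$ respectively. Here $\nu_i:=\mu_i^{-2/(p-2)}$ and $\widehat\lambda_{ij}:=|\lambda_{ij}|\mu_j^{-\alpha_{ij}/(p-2)}\mu_i^{-\beta_{ij}/(p-2)}>0$. The functional $\cP$ is nonnegative and of class $C^1$, and
\begin{equation}\label{eq:dP}
0\leq\partial_i\cP(\bu)u_i\leq p\,\cP(\bu),\qquad
|\partial_i\cP(\bu)v|\leq C\sum_{j\neq i}\int_{\rn}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-1}|v|.
\end{equation}
If $\Theta$ is $G$-invariant, we write $H^1_0(\Theta)^G$ for the space of $G$-invariant functions. By symmetric criticality it suffices to find critical points of $\cJ$ on $(H^1_0(\Theta)^G)^\ell$.

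\begin{lemma}\label{lem:signs}
\begin{itemize}
\item[$(i)$] There is $c_0>0$, independent of $\Theta$, such that $u_i\geq0$ whenever $\bu$ is a critical point of $\cJ$ and $\|u_i-w\|<c_0$ for some $w\geq0$.
\item[$(ii)$] The nonradial functions form an open subset of $H^1(\rn)$. A nontrivial function in $H^1(\rn)$ is radial about at most one point.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Testing the $i$-th equation with $u_i^-:=\min\{u_i,0\}$ gives $\|u_i^-\|^2\leq|u_i^-|_p^p$. Hence either $u_i^-=0$, or $|u_i^-|_p$ is bounded below by a positive constant. But $|u_i^-|_p\leq|u_i-w|_p$.

$(ii)$ Let $u_k\to u$, with $u_k$ radial about $y_k$. If $(y_k)$ has a bounded subsequence, then $u$ is radial about a point. Otherwise, rotating a fixed ball about $y_k$ yields arbitrarily many disjoint copies of it, and so $u=0$. A function that is radial about two points is periodic in one direction, so it vanishes if it lies in $L^2$.
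\end{proof}

Now let $\cH$ be a Hilbert space and let $F\in C^1(\cH)$ be bounded on bounded sets. Assume that every bounded Palais--Smale sequence for $F$ has a convergent subsequence. Both properties hold for $\cJ$ when $\Theta$ is bounded.

Let $\cU\subset\cH$ be open and bounded, and let $\cE$ be another Hilbert space. Suppose we are given a continuous family $P(u)$, $u\in\cU$, of orthogonal projections of $\cE$ with the same finite positive rank, and a $C^1$-map $\pi:\cU\to\cE$ such that $\pi(u)\in P(u)\cE$. For $r>0$ and $b\in\R$ put
\[
A:=\{u\in\cU:F(u)\leq b,\ \|\pi(u)\|\leq r\}.
\]

\begin{lemma}\label{lem:saddle}
The set $A$ contains a critical point of $F$ if the following conditions hold.
\begin{itemize}
\item[$(S_1)$] $A$ is closed in $\cH$.
\item[$(S_2)$] There are $c,C>0$ such that, for each $u\in A$ with $\|\pi(u)\|=r$, some $v\in\cH$ satisfies
\[\|v\|\leq C,\qquad F'(u)v\leq-c,\qquad\ip{\pi(u)}{\pi'(u)v}>0.\]
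\item[$(S_3)$] There are an orthogonal projection $P_0$, of the same rank as the $P(u)$, and a continuous map $\gamma$ from $D:=\{x\in P_0\cE:\|x\|\leq2r\}$ to $\cU$ such that, for all $x\in D$,
\[F(\gamma(x))\leq b,\qquad\|\pi(\gamma(x))-x\|<r,\qquad\|P(\gamma(x))-P_0\|<1 .\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $A$ contains no critical point. Then $\|F'\|$ is bounded away from zero on $A$. Using $(S_2)$ and a partition of unity we obtain a bounded, locally Lipschitz vector field $\mathcal V$ on a neighborhood of $A$ in $\cU$ such that $F'(u)\mathcal V(u)\leq-c'<0$, and such that $\ip{\pi(u)}{\pi'(u)\mathcal V(u)}>0$ wherever $\|\pi(u)\|=r$.

By $(S_1)$, the trajectory of $\mathcal V$ starting at $u\in A$ exists and remains in $A$ as long as $\|\pi\|\leq r$. Since $F$ is bounded on $A$, it reaches $\{\|\pi\|=r\}$ at a first time $\tau(u)<\infty$. The crossing is transversal, so $\tau$ is continuous on $A$. Let $h(s,x)$ be the position at time $s\,\tau(\gamma(x))$ of the trajectory starting at $\gamma(x)$ if $\gamma(x)\in A$, and let $h(s,x):=\gamma(x)$ if $\|\pi(\gamma(x))\|\geq r$. Then $h:[0,1]\times D\to\cU$ is continuous, and $\pi\circ h$ has no zeros on $[0,1]\times\partial D$ or on $\{1\}\times D$.

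The map $\pi\circ h$ is a section of the vector bundle over $[0,1]\times D$ with fibers $P(h(s,x))\cE$. By $(S_3)$, $P_0$ trivializes this bundle over $\{0\}\times D$, and the trivialization extends to $[0,1]\times D$. So $P_0\circ\pi\circ\gamma:D\to P_0\cE$ is homotopic to a map without zeros, through maps without zeros on $\partial D$. This is impossible, because $\|P_0\pi(\gamma(x))-x\|<r$ implies that its Brouwer degree is $1$.
\end{proof}

\section{The single equation}\label{sec:single}

Let $U$ be the positive radial solution to \eqref{eq:scalar}. We use the following standard facts \cite{GNN,Kw,NT}. The function $U$ is decreasing, it is bounded above and below by positive multiples of $(1+|x|)^{-(N-1)/2}\mathrm e^{-|x|}$, and $|\nabla U|\leq CU$. The kernel of $\cL_U$ is spanned by $\partial_1U,\ldots,\partial_NU$, and its negative eigenspace is spanned by $U$, with eigenvalue $2-p$. Hence
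\begin{equation}\label{eq:coerU}
\ip{\cL_U\psi}{\psi}\geq c\|\psi\|^2-C\ip{\psi}{U}^2-C|\ip{\psi}{\nabla U}|^2 .
\end{equation}

In this section and the next, $L$ is a large parameter, and $c,C$ denote positive constants that depend only on the data of the system. We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\leq L^CY$.

The function $\Phi(x):=\ip{U}{U(\cdot-x)}=(U^{p-1}*U)(x)$ is radial, decays at infinity and satisfies
\[-\Delta\Phi+\Phi=U^{p-1}*U^{p-1}=O(\mathrm e^{-(1+\theta/2)|x|}).\]
Variation of constants in the radial equation gives, together with first and second derivatives,
\begin{equation}\label{eq:Phi}
\Phi(x)=\Psi(|x|)+O(\mathrm e^{-(1+\theta/2)|x|})\quad\text{as }|x|\to\infty,\qquad\Psi(s):=\gamma_0\,s^{1-N/2}K_{N/2-1}(s),
\end{equation}
where $K_\nu$ is the modified Bessel function. Since $\Phi\geq cU$, we have $\gamma_0>0$. Thus $\Psi'<0<\Psi''$, and the asymptotic expansion of $K_\nu$ yields
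\begin{equation}\label{eq:kappa}
\kappa(s):=-\frac{\Psi''(s)}{\Psi'(s)}=1+\frac{N-1}{2s}+O(s^{-2}).
\end{equation}

Let $\sigma:=2\sin(\pi/8)<1$ and define $L'>L$ by
\begin{equation}\label{eq:balance}
\Psi'(L')=\sigma\,\Psi'(L).
\end{equation}
By \eqref{eq:kappa}, $L'-L\to|\log\sigma|$ as $L\to\infty$. So, for every large integer $n$, the image of $(n,2n)$ under $L\mapsto\sigma n^4L'/L$ contains an interval of length $cn^3$. We may therefore choose $L\in(n,2n)$ and an even integer $q$ with
\begin{equation}\label{eq:closure}
qL=\sigma n^4L'.
\end{equation}
From now on $L$ takes only these values. Note that $cL^4\leq q\leq CL^4$.

For $i=1,\ldots,\ell$ consider the two regular octagons in $\mathbb C\times\{0\}$ with vertices $R_i^\pm\mathrm e^{\mathrm i\pi k/4}$, where
\[
R_i^-:=2iqL/\sigma,\qquad R_i^+:=(2i+1)qL/\sigma .
\]
Join corresponding vertices by eight radial spokes. Divide each inner side into $2iq$ segments of length $L$, each outer side into $(2i+1)q$ segments of length $L$, and each spoke into $n^4$ segments. By \eqref{eq:closure}, the last ones have length $L'$. We call all these segments \emph{bonds}, and the set $\Lambda_i$ of their endpoints a \emph{wheel}. Assign signs $s_a=\pm1$ to the points $a\in\Lambda_i$ by taking $s_a=1$ on the inner octagon and on the spokes, and alternating signs along the outer sides. This is consistent and $G$-invariant because $q$ is even.

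A wheel has at most $CL^4$ points, and different wheels are at distance at least $cL^5$. The angles at the vertices are at least $3\pi/8$, and $2\sin(3\pi/16)>1.11$. So two points of a wheel that are not joined by a bond are at distance at least $1.1L$.

Fix a wheel $\Lambda=\Lambda_i$. For $\xi=(\xi_a)\in(\rn)^\Lambda$ near the configuration $\xi^*$ given by $\xi^*_a:=a$, define
\[
E(\xi):=-\sum_{\text{bonds }\{a,b\}}s_as_b\Psi(|\xi_a-\xi_b|),\qquad M:=E''(\xi^*).
\]
The matrix $M$ leaves invariant the space $\cS:=\{z\in(\rn)^\Lambda:z_{ga}=gz_a\text{ for all }g\in G,\ a\in\Lambda\}$.

\begin{lemma}\label{lem:model}
$\nabla E(\xi^*)=0$, and $|z|\lesssim\mathrm e^L|Mz|$ for all $z\in\cS$.
\end{lemma}

\begin{proof}
At a point that is not a vertex, the forces of the two bonds cancel. At a vertex, the two sides produce a radial force of size $\sigma|\Psi'(L)|$ and the spoke produces an opposite force of size $|\Psi'(L')|$. These cancel by \eqref{eq:balance}. Next,
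\[
z\cdot Mz=-\sum_{\text{bonds }\{a,b\}}s_as_b\Big(\Psi''(|a-b|)\,|(z_a-z_b)^\parallel|^2+\frac{\Psi'(|a-b|)}{|a-b|}\,|(z_a-z_b)^\perp|^2\Big),
\]
where $\parallel$ and $\perp$ refer to the direction of the bond. The coefficients are constant along each side and each spoke, and their moduli lie between $L^{-C}\mathrm e^{-L}$ and $C\mathrm e^{-L}$. Write $\cS=\cS_0\oplus\cS_1$, where the elements of $\cS_0$ vanish at the vertices and those of $\cS_1$ are affine along each side and each spoke. The two spaces are $M$-orthogonal, and the projections onto them have norm $O^*(1)$. So it suffices to treat them separately.

Let $z\in\cS_0$. Changing the sign of its parallel or perpendicular part on the appropriate sides and spokes, we get $z'\in\cS_0$ with $|z'|=|z|$ and $\mathrm e^{-L}\sum_{\text{bonds}}|z_a-z_b|^2\lesssim z'\cdot Mz$. The discrete Poincar\'e inequality then gives $|z|^2\lesssim\mathrm e^Lz'\cdot Mz$.

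An element $z\in\cS_1$ is determined by the radial displacements $x$ and $y$ of the inner and outer vertices, and
\[
z\cdot Mz=-8\big(k_-x^2+k_0(y-x)^2-k_+y^2\big),\qquad
k_-:=\frac{\sigma^2\Psi''(L)}{2iq},\quad k_0:=\frac{\Psi''(L')}{n^4},\quad k_+:=\frac{\sigma^2\Psi''(L)}{(2i+1)q}.
\]
By \eqref{eq:balance} and \eqref{eq:closure}, the determinant of the form in parentheses is
\[
k_-k_0k_+\Big(\frac1{k_+}-\frac1{k_-}-\frac1{k_0}\Big)=\frac{k_-k_0k_+\,n^4}{\sigma\Psi''(L)}\Big(\frac{L'}{L}-\frac{\kappa(L)}{\kappa(L')}\Big).
\]
By \eqref{eq:kappa} the last factor equals $(|\log\sigma|+o(1))/L$. Hence the inverse of this $2\times2$ matrix has norm $O^*(\mathrm e^L)$.
\end{proof}

Given at most $L^5$ points $\xi_a\in\rn$ with mutual distances at least $L-1$, and signs $s_a$, set
\[
U_a:=U(\cdot-\xi_a),\qquad V:=\sum_as_aU_a,\qquad Z_a:=\nabla_{\xi_a}V=-s_a\nabla U_a .
\]
Let $\cZ$ be the span of the components $Z_{a,j}$ of the $Z_a$, and let $\Pi$ be the orthogonal projection onto $\cZ^\perp$. The functions $U_a$ and $Z_{a,j}$ are pairwise orthogonal up to errors $O(\mathrm e^{-cL})$, and $|V|_\infty\leq C$.

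\begin{lemma}\label{lem:linear}
For large $L$ and all $\psi\in H^1(\rn)$,
\begin{equation}\label{eq:coerV}
\ip{\cL_V\psi}{\psi}\geq c\|\psi\|^2-C\sum_a\big(\ip{\psi}{U_a}^2+|\ip{\psi}{Z_a}|^2\big).
\end{equation}
Moreover, $\|\Pi\cL_V\psi\|\geq c\|\psi\|$ if $\psi\in\cZ^\perp$.
\end{lemma}

\begin{proof}
Take cut-off functions with $\chi_0^2+\sum_a\chi_a^2=1$ and gradients $O(1/L)$, where $\chi_a$ equals $1$ on $B_{L/8}(\xi_a)$ and is supported in $B_{L/4}(\xi_a)$. The IMS localization formula gives
\[
\ip{\cL_V\psi}{\psi}=\|\chi_0\psi\|^2+\sum_a\ip{\cL_{U_a}(\chi_a\psi)}{\chi_a\psi}+o(1)\|\psi\|^2 .
\]
Replacing $\chi_a\psi$ by $\psi$ in the scalar products with $U_a$ and $Z_a$ costs $O(\mathrm e^{-cL})\|\psi\|$. So \eqref{eq:coerV} follows from \eqref{eq:coerU}.

Let $\psi\in\cZ^\perp$, let $\psi_1$ be its orthogonal projection onto the span of the $U_a$, and put $\psi_2:=\psi-\psi_1$. Both $\psi_1$ and $\psi_2$ are at distance $o(1)\|\psi\|$ from $\cZ^\perp$. Since $\ip{\cL_VU_a}{U_b}=(2-p)\|U\|^2\delta_{ab}+O(\mathrm e^{-cL})$, we get from \eqref{eq:coerV} that
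\[\ip{\cL_V\psi}{\psi_2-\psi_1}=\ip{\cL_V\psi_2}{\psi_2}-\ip{\cL_V\psi_1}{\psi_1}\geq c\|\psi\|^2.\]
This proves the last assertion.
\end{proof}

The proof of the next result follows the reduction scheme of \cite{MPW,AMW}. We give the details because our configuration is different and we need the explicit bound in $(iii)$.

\begin{proposition}\label{prop:wheel}
For large $L$ the equation \eqref{eq:scalar} has a $G$-invariant solution $W$ such that
\begin{itemize}
\item[$(i)$] $W=\sum_{a\in\Lambda}s_aU(\cdot-\xi_a)+\phi$, with $|\xi-\xi^*|+\|\phi\|+|\phi|_\infty\leq\mathrm e^{-cL}$;
\item[$(ii)$] $|W(x)|+|\nabla W(x)|\lesssim\mathrm e^{-\dist(x,\Lambda)/2}$;
\item[$(iii)$] $\|\psi\|\leq\mathrm e^{2L}\|\cL_W\psi\|$ for all $\psi\in H^1(\rn)^G$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\delta:=\theta/10$ and $\eta:=\mathrm e^{-(1/2+\theta/4)L}$, so that $\eta^2\leq\mathrm e^{-(1+\delta)L}$. Let $\xi\in\cS$ satisfy $|\xi-\xi^*|\leq\mathrm e^{-\delta L/2}$.

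\medskip
\textsc{Step 1.} \emph{The reduction.}

Let $\Sigma_a$ be the set of points that are closer to $\xi_a$ than to any other $\xi_b$, and let $S_a:=\sum_{b\neq a}U_b$. On $\Sigma_a$ we have $S_a\lesssim\min\{U_a,\mathrm e^{-L/2}\}$ and $U_aS_a\lesssim\mathrm e^{-L}$. Also, $\int_{\Sigma_a}S_a^\theta\lesssim\mathrm e^{-\theta L/2}$. Consequently,
\begin{equation}\label{eq:cells}
\int_{\Sigma_a}\big(U_aS_a^{1+\theta}+U_a^\theta S_a^2\big)\lesssim\eta^2,\qquad
\|U_a^\theta S_a\|_{L^2(\Sigma_a)}+\|U_a^\theta S_a\|_{L^\infty(\Sigma_a)}\lesssim\eta .
\end{equation}
We have $J'(V)\psi=-\int\cR\psi$ with $\cR:=f(V)-\sum_as_af(U_a)$. On $\Sigma_a$,
\begin{equation}\label{eq:R}
|\cR|\lesssim U_a^\theta S_a,\qquad\Big|\cR-f'(U_a)\sum_{b\neq a}s_bU_b\Big|\leq CS_a^{1+\theta}.
\end{equation}
Thus $|\cR|_2+|\cR|_\infty\lesssim\eta$. By Lemma \ref{lem:linear}, \eqref{eq:holder} and the contraction principle, there is a unique small $\phi\in\cZ^\perp$ with $\Pi\nabla J(V+\phi)=0$. It is $G$-invariant, it depends continuously on $\xi$, and $\|\phi\|\lesssim\eta$. It solves
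\[-\Delta\phi+\phi=f(V+\phi)-f(V)+\cR+\sum_{a,j}c_{a,j}f'(U_a)Z_{a,j},\qquad|c_{a,j}|\lesssim\eta.\]
As $p<2^*$, the usual bootstrap gives $|\phi|_\infty\lesssim\eta$.

Let $w:=V+s\phi$ with $s\in[0,1]$. For $u>0$ and $v$ in a bounded range we have the elementary inequality $|f'(v)-f'(u)|\,u\leq Cu^\theta\big||v|-u\big|$. It shows that $|f'(w)-f'(U_a)|\,|Z_a|\leq CU_a^\theta(S_a+|\phi|)$ on $\Sigma_a$. On $\Sigma_b$ with $b\neq a$, the same quantity is $\lesssim(U_b^\theta+|\phi|^\theta)U_a\lesssim U_b^\theta S_b+|\phi|$. Hence, by \eqref{eq:cells},
\begin{equation}\label{eq:LZ}
|\ip{\cL_wZ_a}{\psi}|=\Big|\int_{\rn}\big(f'(U_a)-f'(w)\big)Z_a\psi\Big|\lesssim\eta\,|\psi|_2\qquad\text{for all }\psi\in H^1(\rn).
\end{equation}

\medskip
\textsc{Step 2.} \emph{The choice of the points.}

Define $\cF(\xi):=(J'(V+\phi)Z_a)_{a\in\Lambda}\in\cS$. By \eqref{eq:LZ}, $J'(V+\phi)Z_a=J'(V)Z_a+O^*(\eta^2)$. By \eqref{eq:R} and \eqref{eq:cells},
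\[
J'(V)Z_a=-\sum_{b\neq a}s_b\int_{\rn}f'(U_a)Z_aU_b+O^*(\eta^2)=-\nabla_{\xi_a}\sum_{b\neq a}s_as_b\Phi(\xi_a-\xi_b)+O^*(\eta^2).
\]
The pairs that are not bonds contribute $O^*(\mathrm e^{-1.1L})$, and the third derivatives of $E$ are $O^*(\mathrm e^{-L})$. So \eqref{eq:Phi} gives
\[
\cF(\xi)=\nabla E(\xi)+O^*(\mathrm e^{-(1+\delta)L})=M(\xi-\xi^*)+O^*(\mathrm e^{-(1+\delta)L}).
\]
By Lemma \ref{lem:model}, the map $\xi\mapsto\xi-(M|_\cS)^{-1}\cF(\xi)$ sends the ball of radius $\mathrm e^{-\delta L/2}$ about $\xi^*$ in $\cS$ into the concentric ball of radius $L^C\mathrm e^{-\delta L}$. Let $\xi$ be a fixed point, given by Brouwer's theorem. Then $W:=V+\phi$ solves \eqref{eq:scalar} and satisfies $(i)$.

Outside balls of a fixed radius about the points of $\Lambda$ we have $|W|^{p-2}\leq\frac12$. There, $C\sum_a\mathrm e^{-|x-a|/2}$ is a supersolution for $-\Delta+\frac12$. The maximum principle and interior gradient estimates give $(ii)$.

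\medskip
\textsc{Step 3.} \emph{The linearization.}

Put $Z(z):=\sum_az_a\cdot Z_a$. We claim that
\begin{equation}\label{eq:hessian}
\ip{\cL_WZ(z)}{Z(z')}=z'\cdot Mz+O^*(\mathrm e^{-(1+\delta)L})\,|z|\,|z'| .
\end{equation}
Let $a\neq b$. Since $\ip{Z_{a,j}}{Z_{b,k}}=\int f'(U_a)Z_{a,j}Z_{b,k}=\int f'(U_b)Z_{a,j}Z_{b,k}$, we have
\[
\ip{\cL_WZ_{a,j}}{Z_{b,k}}=-\ip{Z_{a,j}}{Z_{b,k}}+\int_{\rn}\big(f'(U_a)+f'(U_b)-f'(W)\big)Z_{a,j}Z_{b,k}.
\]
On each cell $\Sigma_d$, the last integrand is $\lesssim U_dS_d^{1+\theta}+U_d^\theta S_d^2+|\phi|^\theta U_aU_b$. As $\int U_aU_b\lesssim\mathrm e^{-L}$ and $|\phi|_\infty^\theta\lesssim\mathrm e^{-\theta L/2}$, the integral is $O^*(\eta^2)$. The first term on the right is the derivative of $-s_as_b\Phi(\xi_a-\xi_b)$ with respect to $\xi_{a,j}$ and $\xi_{b,k}$. By \eqref{eq:Phi} and $|\xi-\xi^*|\lesssim\mathrm e^{-\delta L}$, it equals the corresponding entry of $M$ up to $O^*(\mathrm e^{-(1+\delta)L})$.

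For the diagonal blocks we use translation invariance. From $\sum_bZ_{b,k}=\partial_k\phi-\partial_kW$, $\cL_W\partial_kW=0$ and \eqref{eq:LZ} we get
\[\sum_b\ip{\cL_WZ_{a,j}}{Z_{b,k}}=\ip{\cL_WZ_{a,j}}{\partial_k\phi}=O^*(\eta^2).\]
The corresponding sums of entries of $M$ vanish, because $E$ is translation invariant. This proves \eqref{eq:hessian}.

Let $\psi\in H^1(\rn)^G$ and write $\psi=Z(z)+\psi^\perp$ with $z\in\cS$ and $\psi^\perp\in\cZ^\perp$. Lemma \ref{lem:linear}, \eqref{eq:holder} and \eqref{eq:LZ} give $\|\psi^\perp\|\lesssim\|\cL_W\psi\|+\eta|z|$. Testing $\cL_W\psi$ with $Z(Mz)$ and using \eqref{eq:LZ} and \eqref{eq:hessian}, we obtain
\[
|Mz|\lesssim\|\cL_W\psi\|+\eta\|\psi^\perp\|+\mathrm e^{-(1+\delta)L}|z|\lesssim\|\cL_W\psi\|+\mathrm e^{-(1+\delta)L}|z| .
\]
By Lemma \ref{lem:model}, $|z|\lesssim\mathrm e^L\|\cL_W\psi\|$, and $(iii)$ follows.
\end{proof}

Let $W_i$ be the solution associated with $\Lambda_i$. Let $X_i$ be the negative spectral subspace of $\cL_{W_i}$ in $H^1(\rn)^G$, and $Q_i$ the orthogonal projection onto it. This space has finite dimension, because $I-\cL_{W_i}$ is compact, and it contains $W_i$. Let $\chi_i$ be a $1$-Lipschitz function of $\dist(\cdot,\Lambda_i)$, with values in $[0,1]$, that equals $1$ up to distance $L^2$ and vanishes beyond distance $L^2+1$.

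\begin{lemma}\label{lem:localize}
$\|x-\chi_ix\|\leq\mathrm e^{-cL^2}\|x\|$ for all $x\in X_i$.
\end{lemma}

\begin{proof}
As $I-\cL_{W_i}\geq I$ on $X_i$, we have $-\Delta x+x=f'(W_i)y$ for some $y\in X_i$ with $\|y\|\leq\|x\|$. Put $\zeta:=\exp\big(\frac\theta4\min\{\dist(\cdot,\Lambda_i),2L^2\}\big)$. Then $|\nabla\zeta|\leq\zeta/4$, and $\zeta f'(W_i)\lesssim1$ by Proposition \ref{prop:wheel}$(ii)$. Testing the equation with $\zeta^2x$ gives
\[\|\zeta x\|^2\leq\tfrac1{16}|\zeta x|_2^2+L^C\|x\|\,|\zeta x|_2.\]
So $\|\zeta x\|\lesssim\|x\|$, which implies the claim.
\end{proof}

\section{The limit system}\label{sec:limit}

Fix $0\leq m<\ell$. We work with three scales,
\[
\rho:=\mathrm e^{-L^2},\qquad r:=\mathrm e^{-L^3},\qquad\omega:=\mathrm e^{-L^4}.
\]
Let $\mathbf e:=(\mathrm e^{\mathrm i\pi/8},0)$ and $t^\pm:=R_\ell^\pm\cos(\pi/8)$. The points $t^-\mathbf e$ and $t^+\mathbf e$ are the midpoints of an inner and an outer side of the outermost wheel, and they belong to $\Lambda_\ell$. The positive components will be modeled on the functions
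\[
Y_t:=\sum_{y\in G\mathbf e}U(\cdot-ty),\qquad t^--1\leq t\leq t^++1 .
\]
The eight peaks of $Y_t$ are at least $cL^5$ apart. So $J(Y_t)=8J(U)+O(\omega)$ and $\|J'(Y_t)\|\leq\omega$. Consider the compact set
\[
\cM:=\{(Y_{t_1},\ldots,Y_{t_m},W_{m+1},\ldots,W_\ell):t_1,\ldots,t_m\in[t^-,t^+]\}.
\]

\begin{theorem}\label{thm:trap}
Let $L$ be large enough. If $\Theta$ is a bounded $G$-invariant open set containing $B_{2R_\ell^+}(0)$, then $\cJ$ has a $G$-invariant critical point $\bu\in H^1_0(\Theta)^\ell$ with $\dist(\bu,\cM)<\rho$.
\end{theorem}

We first estimate $J$ near the functions $Y_t$. Set $T(u):=|u|_p^p-\|u\|^2=-J'(u)u$.

\begin{lemma}\label{lem:ring}
Let $u\in H^1(\rn)^G$ satisfy $\|u-Y_t\|<\rho$ for some $t\in[t^-,t^+]$. Then there is $s$ with $|s-t|<1$ such that
\[
J(u)\geq8J(U)+c\|u-Y_s\|^2-C\,T(u)^2-C\omega .
\]
\end{lemma}

\begin{proof}
Let $s$ minimize $\|u-Y_s\|$ on $[t-1,t+1]$. It is an interior point, so $\phi:=u-Y_s$ is orthogonal to $\partial_sY_s$. For $y\in G\mathbf e$, the vector $\ip{\phi}{\nabla U(\cdot-sy)}$ is fixed by the isotropy group of $y$. Hence it is a multiple of $y$, with a factor independent of $y$, and the orthogonality forces it to vanish. Likewise, $\ip{\phi}{U(\cdot-sy)}=\frac18\ip{\phi}{Y_s}$. Now \eqref{eq:coerV} and Taylor's formula give
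\[
J(u)\geq8J(U)+c\|\phi\|^2-C\ip{\phi}{Y_s}^2-C\omega .
\]
To conclude, note that $T(u)=(p-2)\ip{\phi}{Y_s}+O(\|\phi\|^2+\omega)$ and $\|\phi\|<\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
We apply Lemma \ref{lem:saddle} to $F=\cJ$ with
\begin{gather*}
\cH:=(H^1_0(\Theta)^G)^\ell,\qquad\cU:=\{\bu\in\cH:\dist(\bu,\cM)<\rho\},\qquad\cE:=\R^m\times X_{m+1}\times\cdots\times X_\ell,\\
\pi(\bu):=\big(T(u_1),\ldots,T(u_m),\,Q_{m+1}(u_{m+1}-W_{m+1}),\ldots,Q_\ell(u_\ell-W_\ell)\big),\qquad P(\bu)=P_0=I,\\
b:=c_*+r^2,\qquad c_*:=\sum_{j\leq m}8\nu_jJ(U)+\sum_{i>m}\nu_iJ(W_i).
\end{gather*}

\medskip
\textsc{Step 1.} \emph{The positive components are confined.}

Let $\bu\in A$. For $j\leq m$ put $w_j:=Y_{s_j}$, with $s_j$ given by Lemma \ref{lem:ring}. For $i>m$ put $w_i:=W_i$. Let $\bphi:=\bu-\bw$. By Proposition \ref{prop:wheel}$(iii)$, and since $\rho^\theta=o(\mathrm e^{-2L})$,
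\[
J(u_i)\geq J(W_i)+\tfrac14\mathrm e^{-2L}\|\phi_i\|^2-C\|Q_i\phi_i\|^2\qquad\text{for }i>m .
\]
Adding these inequalities to those of Lemma \ref{lem:ring}, and using $\cJ(\bu)\leq b$ and $\|\pi(\bu)\|\leq r$, we get
\begin{equation}\label{eq:sublevel}
\|\bphi\|\leq C\mathrm e^Lr,\qquad\cP(\bu)\leq Cr^2 .
\end{equation}

Let $j\leq m<i$, and let $d_{ij}:=\dist(s_j\mathbf e,\Lambda_i)\leq CL^5$ be attained at $a\in\Lambda_i$. On the ball $B_1(a)$ we have $|w_i|\geq c$ and $w_j\geq h:=L^{-C}\mathrm e^{-d_{ij}}$. If $h$ exceeds a suitable constant times $\|\bphi\|$, Chebyshev's inequality shows that $|u_i|\geq c/2$ and $u_j\geq h/2$ on half of this ball. Then $h^{\alpha_{ij}}\leq C\cP(\bu)$. So, in any case, $h^{\alpha_{ij}}\leq C(\|\bphi\|^{\alpha_{ij}}+\cP(\bu))$. Let $\alpha_0>1$ be the least of $2$ and all the exponents $\alpha_{ij}$. By \eqref{eq:sublevel},
\begin{equation}\label{eq:far}
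\mathrm e^{-\alpha_{ij}d_{ij}}\leq\mathrm e^{CL}r^{\alpha_0}.
\end{equation}
In particular, $d_{\ell j}\geq cL^3$. Since $t^\pm\mathbf e\in\Lambda_\ell$, it follows that $s_j\in[t^-,t^+]$. Thus $\bw\in\cM$ and $\dist(\bu,\cM)\leq C\mathrm e^Lr<\rho/2$. This proves $(S_1)$.

\medskip
\textsc{Step 2.} \emph{A direction of descent.}

Let $\bu\in A$, and assume that $x=(x_1,\ldots,x_\ell):=\pi(\bu)$ has norm $r$. Define $\bv\in\cH$ by
\[v_j:=x_ju_j\quad\text{for }j\leq m,\qquad v_i:=\chi_ix_i\quad\text{for }i>m.\]
Then $\|\bv\|\leq Cr$. For $j\leq m$ we have
\[
J'(u_j)v_j=-x_j^2,\qquad x_j\,T'(u_j)v_j=x_j^2\big((p-2)\|u_j\|^2+px_j\big)\geq cx_j^2 .
\]
For $i>m$, Lemma \ref{lem:localize} gives $\ip{x_i}{Q_iv_i}\geq\frac12\|x_i\|^2$. Therefore $\ip{\pi(\bu)}{\pi'(\bu)\bv}>0$. The same lemma, \eqref{eq:sublevel} and Proposition \ref{prop:wheel}$(iii)$ yield
\[
J'(u_i)v_i=\ip{\cL_{W_i}x_i}{x_i}+O\big(\mathrm e^{-cL^2}\|\phi_i\|\,r+\|\phi_i\|^{1+\theta}r\big)\leq-\mathrm e^{-2L}\|x_i\|^2+o(\mathrm e^{-2L}r^2).
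\]

It remains to estimate the coupling term. For $j\leq m$, \eqref{eq:dP} and \eqref{eq:sublevel} give $|\partial_j\cP(\bu)v_j|\leq Cr^3$. Let $i>m$, and let $K_i$ be the support of $\chi_i$, which has volume $O^*(1)$. On $K_i$ we have $w_j\leq C\mathrm e^{L^2-d_{ij}}$ if $j\leq m$, and $|w_j|\leq\omega$ if $j>m$ and $j\neq i$. Together with \eqref{eq:sublevel} and \eqref{eq:far}, this shows that
\[\|u_j\|_{L^p(K_i)}^{\alpha_{ij}}\leq\mathrm e^{CL^2}r^{\alpha_0}\qquad\text{for all }j\neq i.\]
As $|u_i|_p\lesssim1$, H\"older's inequality and \eqref{eq:dP} give $|\partial_i\cP(\bu)v_i|\leq\mathrm e^{CL^2}r^{1+\alpha_0}$. This is $o(\mathrm e^{-2L}r^2)$, because $\alpha_0>1$ and $r=\mathrm e^{-L^3}$. Altogether, $\cJ'(\bu)\bv\leq-c\,\mathrm e^{-2L}r^2$, and $(S_2)$ holds.

\medskip
\textsc{Step 3.} \emph{The initial disk.}

Let $\bw\in\cM$ correspond to $t_j:=t^-+j(t^+-t^-)/(m+1)$. The peaks of different components of $\bw$ are at least $cL^5$ apart. Cutting off each component at distance $L^{9/2}$ from its peaks, we obtain functions $\widetilde w_i\in H^1_0(\Theta)^G$ with disjoint supports and $\|\widetilde w_i-w_i\|\leq\omega$. For $x\in\cE$ with $\|x\|\leq2r$ define
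\[
\gamma_j(x):=\Big(1+\frac{x_j}{8(p-2)\|U\|^2}\Big)\widetilde w_j\quad\text{for }j\leq m,\qquad\gamma_i(x):=\widetilde w_i+\chi_ix_i\quad\text{for }i>m .
\]
Then $\gamma(x)\in\cU$, $\cP(\gamma(x))=0$ and $\pi(\gamma(x))=x+o(r)$. Since $s\mapsto J(sU)$ is maximal at $s=1$, we have $J(\gamma_j(x))\leq8J(U)+C\omega$ for $j\leq m$. Since $\cL_{W_i}$ is negative on $X_i$, we have $J(\gamma_i(x))\leq J(W_i)+o(r^2)$ for $i>m$. So $\cJ(\gamma(x))\leq b$, which proves $(S_3)$.
\end{proof}

Next we let $\Theta$ exhaust $\rn$.

\begin{proposition}\label{prop:limit}
Fix $L$ large enough.
\begin{itemize}
\item[$(i)$] Let $\Theta_k$ be bounded $G$-invariant open sets containing $B_{R_k}(0)$, with $R_k\to\infty$, and let $\bu_k$ be given by Theorem \ref{thm:trap}. Then a subsequence converges strongly in $H^1(\rn)^\ell$ to a critical point $\bu$ of $\cJ$ with $\dist(\bu,\cM)\leq\rho$.
\item[$(ii)$] Let $\bu$ be a $G$-invariant critical point of $\cJ$, in $\Theta$ or in $\rn$, with $\dist(\bu,\cM)\leq\rho$. Then all its components are nonradial, $u_j$ is positive for $j\leq m$, and $u_i$ changes sign and satisfies $\|u_i\|^2\geq cL^4$ for $i>m$.
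\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Along a subsequence, $\bu_k\rightharpoonup\bu$ weakly and $\limsup\|\bu_k-\bw\|\leq\rho$ for some $\bw\in\cM$. Then $\bu$ is a critical point of $\cJ$ on $H^1(\rn)^\ell$ and $\|\bu-\bw\|\leq\rho$. So $\mathbf y_k:=\bu_k-\bu$ satisfies $\limsup\|\mathbf y_k\|\leq2\rho$. Since $\bu$ is the strong limit of a sequence of elements of $H^1_0(\Theta_k)^\ell$, we have $\cJ'(\bu_k)\mathbf y_k\to0$. Hence
\[
\|\mathbf y_k\|^2\leq o(1)+C\int_{\rn}\big(|\bu|^{p-1}+|\mathbf y_k|^{p-1}\big)|\mathbf y_k|\leq o(1)+C\|\mathbf y_k\|^p,
\]
with $C$ independent of $L$. As $p>2$ and $\rho$ is small, $\mathbf y_k\to0$.

$(ii)$ The statements on signs and norms follow from Lemma \ref{lem:signs}$(i)$ and Proposition \ref{prop:wheel}$(i)$. By Lemma \ref{lem:signs}$(ii)$, a center of radial symmetry of $u_i$ would be fixed by $G$, so it would be the origin. Let $y$ be a peak of $Y_{t_i}$ if $i\leq m$, and an outer vertex of $\Lambda_i$ if $i>m$. Let $y'$ be its rotation by the angle $\pi/8$. Then $\|u_i\|_{L^2(B_1(y))}\geq c$, whereas $\|u_i\|_{L^2(B_1(y'))}\to0$ as $L\to\infty$. So $u_i$ is nonradial.
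\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
For each large $L$, apply Proposition \ref{prop:limit} with $\Theta_k=B_k(0)$. This gives a solution with the required properties, and its norm tends to infinity with $L$.
\end{proof}

\section{The asymptotic behavior of solutions}\label{sec:profiles}

A nontrivial solution $W$ to \eqref{eq:scalar} is \emph{nondegenerate} if the kernel of $\cL_W$ in $H^1(\rn)$ is spanned by the functions $\partial_jW$ and $x_j\partial_kW-x_k\partial_jW$. The ground state $U$ is nondegenerate. By \cite[Theorem 1.1]{AMW}, for every $N\geq2$ and $p\in(2,2^*)$ there are nondegenerate nonradial sign-changing solutions, namely those constructed in \cite{MPW}. They are invariant under a group that fixes only the origin, so by Lemma \ref{lem:signs}$(ii)$ they are nonradial in our sense.

In this section $W_1,\ldots,W_\ell$ no longer denote the solutions of Section \ref{sec:single}. We shall prove the following general statement.

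\begin{theorem}\label{thm:profiles}
Let $\Omega$ be a smooth bounded domain and let $W_1,\ldots,W_\ell$ be nondegenerate solutions to \eqref{eq:scalar}. For all small $\eps$ there exist a critical point $\bu_\eps\in H^1_0(\Omega_\eps)^\ell$ of $\cJ$, points $y_{i\eps}\in\Omega_\eps$ and matrices $g_{i\eps}\in O(N)$ such that, as $\eps\to0$,
\[
\dist(y_{i\eps},\partial\Omega_\eps)\to\infty,\qquad|y_{i\eps}-y_{j\eps}|\to\infty\ \ (i\neq j),\qquad\|u_{i\eps}-W_i(g_{i\eps}(\,\cdot\,-y_{i\eps}))\|\to0 .
\]
\end{theorem}

The coupling term is singular on the nodal sets when $\beta_{ij}<2$, and this requires some preparation. For a nontrivial solution $W$ to \eqref{eq:scalar}, let $S(W):=\{W=0,\ \nabla W=0\}$. Naber and Valtorta \cite{NV} proved that the singular set of a nontrivial solution to $\Delta u+a(x)u=0$, with $a$ bounded, has locally finite $(N-2)$-dimensional Hausdorff measure. Hence the closed set $S(W)$ has zero $H^1$-capacity, and therefore (see \cite{AH})
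\begin{equation}\label{eq:dense}
C_c^\infty(\rn\smallsetminus S(W))\text{ is dense in }H^1(\rn).
\end{equation}

\begin{lemma}\label{lem:nodal}
Let $K\subset\rn\smallsetminus S(W)$ be compact, and let $\alpha,\beta>1$ with $\alpha+\beta=p$. Let $u=W+\phi$ and $v=w+\psi$, where $\|\phi\|,\|\psi\|\leq1$ and $|w|\leq\tau$ on $K$. Then
\[
\int_K|v|^\alpha|u|^{\beta-1}\leq C\Big(\tau^{\alpha/2}\Big(\int_K|v|^\alpha|u|^\beta\Big)^{1/2}+\tau^\alpha\|\phi\|+\|\psi\|^\alpha\Big),
\]
where $C$ depends only on $W$, $K$, $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Let $K':=\{x\in K:|v(x)|\leq2\tau\}$. On $K\smallsetminus K'$ we have $|v|\leq2|\psi|$, so this set contributes at most $C\|\psi\|^\alpha$. If $\beta\geq2$, the Cauchy--Schwarz inequality bounds the integral over $K'$ by the first term on the right.

Let $\beta<2$. Near each of its zeros in $K$, the function $W$ is a coordinate in a $C^1$ chart. The $L^1$-norms of the traces of $h\in H^1(\rn)$ on the level sets of $W$ in such a chart are bounded by $C\|h\|$, and $|s|^{\beta-2}$ is locally integrable on $\R$. Therefore
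\[
\int_K|W|^{\beta-2}\leq C,\qquad\int_K|h|\,|W|^{\beta-2}\leq C\|h\| .
\]
Distinguishing the cases $|\phi|\leq|W|/2$ and $|\phi|>|W|/2$, we see that
\[
|u|^{\beta-1}\leq C\big(|u|^{\beta/2}|W|^{\beta/2-1}+|\phi|\,|W|^{\beta-2}\big)\qquad\text{a.e. in }K.
\]
Multiply by $|v|^\alpha$, integrate over $K'$, and apply the Cauchy--Schwarz inequality to the first summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profiles}]
Let $\cO_i\subset H^1(\rn)$ be the orbit of $W_i$ under the Euclidean group. The function $W_i$ is of class $C^3$, and it decays exponentially together with its derivatives up to order three. So $\cO_i$ is a closed $C^2$-submanifold. By homogeneity it has a tubular neighborhood of some fixed radius $\rho$, on which the nearest point projection $u\mapsto w_i(u)$ is of class $C^1$ with bounded derivative.

For $w\in\cO_i$, let $Q_w$ be the orthogonal projection onto the negative spectral subspace $X_w$ of $\cL_w$. The elements of $X_w$ are of class $C^2$ and decay exponentially with their derivatives. So $Q_w$, which is equivariant, is a $C^1$-function of $w$. By nondegeneracy, $T_w\cO_i=\ker\cL_w$, and this space is orthogonal to $X_w$. Put $\pi_i(u):=Q_w(u-w)$ with $w=w_i(u)$. If $\rho$ is small enough, then
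\begin{equation}\label{eq:tube}
J(u)\geq J(W_i)+c\|u-w\|^2-C\|\pi_i(u)\|^2,\qquad\pi_i'(u)v=Q_wv+O(\|u-w\|\,\|v\|).
\end{equation}

We apply Lemma \ref{lem:saddle} to $F=\cJ$ with
\begin{gather*}
\cH:=H^1_0(\Omega_\eps)^\ell,\qquad\cE:=H^1(\rn)^\ell,\qquad\cU:=\{\bu\in\cH:\dist(u_i,\cO_i)<\rho\text{ for all }i\},\\
\pi(\bu):=(\pi_i(u_i))_i,\qquad P(\bu):=\bigoplus_iQ_{w_i(u_i)},\qquad b:=\sum_i\nu_iJ(W_i)+r^2 .
\end{gather*}
Here $r>0$ is a small parameter. The constants below do not depend on $r$ or $\eps$.

\medskip
\textsc{Step 1.} \emph{The spikes are separated.}

Let $\bu\in A$. Write $w_i:=w_i(u_i)=W_i(g_i(\,\cdot\,-y_i))$ and $\bphi:=\bu-\bw$. By \eqref{eq:tube},
\begin{equation}\label{eq:sublevel2}
\|\bphi\|^2+\cP(\bu)\leq Cr^2 .
\end{equation}
This gives $(S_1)$ for small $r$. It also shows that $\cP(\bw)\leq Cr$ and $\|w_i\|_{L^2(\rn\smallsetminus\Omega_\eps)}\leq Cr$.

By unique continuation, the zero set of each $W_i$ is nowhere dense. By compactness, for every $R$ there is $c(R)>0$ with two properties: $\cP(\bw)\geq c(R)$ if $|y_i-y_j|\leq R$ for some $i\neq j$, and $\|w_i\|_{L^2(B)}\geq c(R)$ for every unit ball $B\subset B_{R+2}(y_i)$. For small $\eps$, the complement of $\Omega_\eps$ is a union of closed unit balls. It follows that
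\begin{equation}\label{eq:separate}
\dist(y_i,\rn\smallsetminus\Omega_\eps)\to\infty\quad\text{and}\quad|y_i-y_j|\to\infty\ \ (i\neq j)\qquad\text{as }r\to0,
\end{equation}
uniformly for small $\eps$ and $\bu\in A$.

\medskip
\textsc{Step 2.} \emph{A direction of descent.}

Let $\delta>0$. Applying \eqref{eq:dense} to a basis of $X_{W_i}$, we find a linear map $\Gamma_i:X_{W_i}\to C_c^\infty(\rn\smallsetminus S(W_i))$ with $\|\Gamma_ix-x\|\leq\delta\|x\|$. Its values are supported in a fixed compact set $K_i\subset\rn\smallsetminus S(W_i)$.

Let $\bu\in A$, and assume that $x:=\pi(\bu)$ has norm $r$. Transport $\Gamma_i$ to $X_{w_i}$ by the Euclidean motion that takes $W_i$ to $w_i$, and let $v_i$ be the image of $x_i$. By \eqref{eq:separate}, $\bv\in\cH$ if $r$ is small. From \eqref{eq:tube} and \eqref{eq:sublevel2} we get
\[
\ip{\pi(\bu)}{\pi'(\bu)\bv}\geq(1-\delta-Cr)r^2,\qquad\sum_i\nu_iJ'(u_i)v_i\leq-cr^2+C\delta r^2+Cr^{2+\theta},
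\]
with constants independent of $\delta$. Fix $\delta<\frac12$ with $C\delta\leq c/2$. Then $|v_i|_\infty\leq Cr$. By \eqref{eq:separate}, the supremum of $|w_j|$, $j\neq i$, on the transported set $K_i$ tends to zero with $r$. So \eqref{eq:dP}, Lemma \ref{lem:nodal} and \eqref{eq:sublevel2} give $\cP'(\bu)\bv=o(r^2)$. This proves $(S_2)$ for small $r$, uniformly for small $\eps$.

\medskip
\textsc{Step 3.} \emph{The initial disk and the conclusion.}

Fix a small $r$. Choose disjoint balls in $\Omega$ with centers $z_i$, and smooth cut-off functions $\zeta_i$ supported in them and equal to $1$ near $z_i$. Let $w_i^0:=W_i(\,\cdot\,-z_i/\eps)$ and $P_0:=\bigoplus_iQ_{w_i^0}$. For $x\in P_0\cE$ with $\|x\|\leq2r$ define
\[\gamma_i(x):=\zeta_i(\eps\,\cdot\,)(w_i^0+x_i).\]
Then $\cP(\gamma(x))=0$, and $\|\gamma_i(x)-w_i^0-x_i\|\to0$ uniformly in $x$ as $\eps\to0$. The point of $\cO_i$ nearest to $w_i^0+x_i$ is $w_i^0$. Moreover, $\pi_i(w_i^0+x_i)=x_i$ and $J(w_i^0+x_i)\leq J(W_i)$. Hence $(S_3)$ holds for $\eps$ smaller than some $\eps(r)>0$, and $A$ contains a critical point.

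Finally, let $r$ depend on $\eps$ and tend to zero slowly enough that $\eps<\eps(r)$. The theorem follows from \eqref{eq:sublevel2} and \eqref{eq:separate}.
\end{proof}

We finish by deriving the two remaining results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Fix $L$ so large that the lower bound in Proposition \ref{prop:limit}$(ii)$, multiplied by $\nu_\ell$, exceeds $\bar c$. For small $\eps$, Theorem \ref{thm:trap} applies to $\Theta=\Omega_\eps$. Proposition \ref{prop:limit} gives the properties of the resulting critical points and their convergence. It remains to undo the change of variables of Section \ref{sec:setting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Apply Theorem \ref{thm:profiles} with $W_i:=U$ for $i\leq m$ and with a nondegenerate nonradial sign-changing solution $W_i$ for $i>m$. For small $\eps$, Lemma \ref{lem:signs} shows that the first $m$ components are positive and the others are nonradial. The latter change sign, because they are close to copies of $W_i$. Now set $v_i:=\mu_i^{-1/(p-2)}W_i$ and $\xi_{i\eps}:=\eps y_{i\eps}$, and undo the change of variables.
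\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} Adams, D. R.; Hedberg, L. I.: Function spaces and potential theory. Springer, Berlin (1996).

\bibitem{AMPW} Ao, W.; Musso, M.; Pacard, F.; Wei, J.: Solutions without any symmetry for semilinear elliptic problems. J. Funct. Anal. 270 (2016); arXiv:1401.0271.

\bibitem{AMW} Ao, W.; Musso, M.; Wei, J.: Nondegeneracy of nonradial sign-changing solutions to the nonlinear Schr\"odinger equation. Bull. Soc. Math. France 147 (2019); arXiv:1505.07488.

\bibitem{CLZ} Chen, Z.; Lin, C.-S.; Zou, W.: Infinitely many sign-changing and semi-nodal solutions for a nonlinear Schr\"odinger system. Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 15 (2016), 859--897.

\bibitem{CS1} Clapp, M.; Soares, M.: Coupled and uncoupled sign-changing spikes of singularly perturbed elliptic systems. arXiv:2108.00299.

\bibitem{CS2} Clapp, M.; Soares, M.: Energy estimates for seminodal solutions to an elliptic system with mixed couplings. arXiv:2207.00498.

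\bibitem{Co} Conley, C.: Isolated invariant sets and the Morse index. CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc. (1978).

\bibitem{EFPV} Esposito, P.; Figueroa, P.; Pistoia, A.; Vaira, G.: Entire solutions to a strongly competitive nonlinear Schr\"odinger system. arXiv:2602.13753.

\bibitem{GNN} Gidas, B.; Ni, W.-M.; Nirenberg, L.: Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$. Adv. in Math. Suppl. Stud. 7A (1981), 369--402.

\bibitem{GZ} Guo, Q.; Zhang, C.: Segregated solutions for nonlinear Schr\"odinger systems with sublinear coupling terms. arXiv:2511.06671.

\bibitem{Kw} Kwong, M. K.: Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$. Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LW} Lin, T.-C.; Wei, J.: Spikes in two coupled nonlinear Schr\"odinger equations. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 403--439.

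\bibitem{MPW} Musso, M.; Pacard, F.; Wei, J.: Finite-energy sign-changing solutions with dihedral symmetry for the stationary nonlinear Schr\"odinger equation. J. Eur. Math. Soc. 14 (2012), 1923--1953.

\bibitem{NV} Naber, A.; Valtorta, D.: Volume estimates on the critical sets of solutions to elliptic PDEs. Comm. Pure Appl. Math. 70 (2017), 1835--1897.

\bibitem{NT} Ni, W.-M.; Takagi, I.: Locating the peaks of least-energy solutions to a semilinear Neumann problem. Duke Math. J. 70 (1993), 247--281.

\bibitem{SW} Sato, Y.; Wang, Z.-Q.: On the least energy sign-changing solutions for a nonlinear elliptic system. Discrete Contin. Dyn. Syst. 35 (2015), 2151--2164.

\bibitem{Si} Sirakov, B.: Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$. Comm. Math. Phys. 271 (2007), 199--221.

\end{thebibliography}
\end{document}
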